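# A short proof of the Necheles–Wehrli theorem on the odd annular Bar-Natan category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Necheles and Wehrli proved that the odd dotted Temperley–Lieb supercategory at $\delta=0$ presents the odd annular Bar-Natan category. We give a short proof, valid over every commutative ring. One lemma on removing saddles yields both the existence and the fullness of the comparison functor. Saddles are moved only up to sign, and the signs are recovered afterwards in an exterior algebra. Faithfulness follows from a one-line recursion and a product formula.

## 1. Introduction

We prove the main theorem of [NW].

**Theorem** (Necheles–Wehrli). *Over any commutative unital ring $\Bbbk$ there is a monoidal superfunctor*
$$\mathcal I\colon \mathcal{TL}_{o,\bullet}(0)\longrightarrow \mathcal{BN}_o(\mathbb A)$$
*that is injective on objects and fully faithful. It induces an equivalence of monoidal supercategories between the additive closures of the supergraded extensions.*

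**Previous proofs.** The even analogue follows from Russell's analysis of compressions of surfaces in the solid torus [R]. See [HRW] for its categorical form and the associated polynomial representation. In the odd case the only proofs I know are those of [NW].

There, $\mathcal I$ is constructed by following signs through movies. Fullness is proved by computing matrices for ten kinds of elementary cobordism. Faithfulness is proved twice:

- The first proof builds a left inverse through a category of Reeb graphs and checks 39 relations.
- The second, simpler proof uses the odd Khovanov TQFT, two derived skein relations, a count of cup diagrams and an inductive triangularity argument.

Both faithfulness proofs rest on an ordered version of $\mathcal{BN}_o(\mathbb A)$ and a calculus of admissible factorizations.

**What is new.** The theorem and the functor are those of [NW]. The proof is simpler in three ways.

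1. A saddle-free morphism between systems of essential circles is determined by its value on $1$ in an exterior algebra (Lemma 2). Every saddle can be removed or replaced by a cup or a cap (Lemma 3). These two facts give the Temperley–Lieb relations and fullness together, with no matrices and no signed movie calculations.
2. One formula describes the TQFT on births, merges, splits and dots, so its relations can be checked uniformly (Lemma 1). No ordered category, factorization calculus or Reeb graph is needed.
3. Read as a recursion, the four-term relation moves all dots to the leftmost strand. The resulting diagrams have explicit values with distinct leading monomials. No derived skein relations or counting are needed.

**Borrowed ideas.** The exterior algebra TQFT is due to Ozsváth–Rasmussen–Szabó [ORS] and Putyra [P], and delooping to Bar-Natan [BN]. From [NW] I keep two ideas: detecting faithfulness with the TQFT, and obtaining the four-term relation by cutting one surface in two ways, once after exchanging its saddles (compare [R]). The matchings in §5.3, and their encoding by right endpoints, appear in Russell–Tymoczko [RT] and in [NW]. Allowing dots only on the left is the pattern of the blob algebra [MS].

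No result of these papers is assumed. Beyond elementary Morse theory and isotopy extension, the only outside input is the classical description of the diffeomorphism group of the annulus, recalled in §2.

## 2. The two categories

We recall the definitions from [NW, §§2.6, 3.3]. Composition is read from right to left, and pictures from bottom to top. In a monoidal supercategory [BE],
$$(f\otimes g)(f'\otimes g')=(-1)^{|g||f'|}ff'\otimes gg'.$$
The supergraded extension adjoins a parity shift $\Pi X$ of each object $X$. The additive closure adjoins finite direct sums.

### Diagrams

The strict monoidal supercategory $\mathcal T=\mathcal{TL}_{o,\bullet}(0)$ has objects $0,1,2,\dots$. It is generated by three odd morphisms: a cup $u\colon0\to2$, a cap $c\colon 2\to0$ and a dot $x\colon1\to1$. A subscript $i$ means that the generator has $i-1$ vertical strands on its left. The relations are:

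- **(T1)** $c_1u_2=1$ and $c_2u_1=-1$ in $\operatorname{End}(1)$.
- **(T2)** $cu=0$ and $cx_1u=0$.
- **(T3)** $cx_1=cx_2$, $\;x_1u=x_2u$ and $x^2=0$.
- **(T4)** $ucx_1-x_1uc=x_1-x_2$.

### Cobordisms

The objects of $\mathcal B=\mathcal{BN}_o(\mathbb A)$ are closed 1-manifolds in the annulus $\mathbb A$. A circle is *trivial* if it bounds a disc in $\mathbb A$, and *essential* otherwise.

Morphisms are linear combinations of dotted cobordisms in $\mathbb A\times[0,1]$ on which height is a Morse function. Critical points and dots are called *events*, and they lie at distinct heights. Cobordisms are taken up to *chronological isotopy*, which is isotopy that carries levels to levels and fixes the top and bottom.

An event is a birth, a death, a dot or a saddle. A saddle is surgery along an oriented arc, and is either a merge or a split. A death is oriented clockwise or counterclockwise. Births and merges are even, while splits, deaths and dots are odd. Each event takes place over a disc in $\mathbb A$, its *support*, outside which nothing moves. For a saddle, the support is a thin neighbourhood of its arc.

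Write $\eta$ and $\epsilon$ for the birth and the clockwise death of a circle bounding an empty disc, and $x$ for a dot. The relations are as follows.

- **(B1) Exchange.** Two consecutive events $S,S'$ with disjoint supports may be exchanged at the cost of a sign. The sign is $(-1)^{|S||S'|}$, except for two configurations of saddles.
  - ($\times$) Both arcs join the same two distinct circles. The sign is $-$ if they point to the same circle, and $+$ otherwise.
  - ($\Diamond$) The arcs have interlaced ends on one circle. The value of this sign will not matter.
- **(B2) Cancellation.** A birth followed by a merge of the new circle cancels. So does a split followed by the clockwise death of the new circle on the left of its arc.
- **(B3) Orientation.** Reversing the orientation of a merge has no effect. Reversing that of a split or a death changes the sign.
- **(B4) Bar-Natan relations.** We have $\epsilon\eta=0$, $\;\epsilon x\eta=1$, and $x^2=0$ on any circle. On a circle bounding an empty disc we have *neck cutting*:
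$$1=\eta\epsilon x+x\eta\epsilon .$$

In [NW], the non-exceptional part of (B1) is stated for disjoint unions and connected sums of arbitrary cobordisms. Those relations are composites of exchanges of single events.

The tensor product places the first factor in an outer annulus and the second in an inner one, with the events of the second occurring first. As in [NW], we suppress radial rescalings. Let $E_n$ be $n$ concentric round essential circles, numbered from the outside, so that $E_m\otimes E_n=E_{m+n}$.

We use one classical fact about the annulus.

> **(A)** Any $n$ disjoint essential circles are isotopic to $E_n$. Any cobordism $E_n\to E_n$ without critical points is chronologically isotopic to $E_n\times[0,1]$, possibly with dots.

The second statement holds because the space of such systems of circles is simply connected. Indeed, that space is $G/H$, where $G$ is the identity component of $\operatorname{Diff}(\mathbb A)$ and $H$ is the stabilizer of $E_n$. The group $G$ deformation retracts onto the rotations [G], and these lie in $H$. The group $H$ is connected, because Dehn twists in the complementary annuli can be undone by rotating their boundary circles.

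Both categories are defined by generators and relations with integer coefficients. Their morphism modules over $\Bbbk$ are therefore obtained from those over $\mathbb Z$ by tensoring with $\Bbbk$. Since tensoring preserves isomorphisms, **we work over $\mathbb Z$ until §5.4.**

## 3. The exterior algebra

For an object $C$ of $\mathcal B$, let $\Lambda(C)$ be the exterior algebra with one generator $\xi_a$ for each circle $a$ of $C$. For a point $p\in a$ we also write $\xi_p=\xi_a$.

We assign to each cobordism $S\colon C\to C'$ a linear map $F(S)\colon\Lambda(C)\to\Lambda(C')$ by composing the following maps. Isotopies relabel the generators. The clockwise death of $a$ acts by the odd derivation $\partial_a$ with $\partial_a\xi_b=\delta_{ab}$, and the counterclockwise death acts by $-\partial_a$. Any other event $S$ acts by
$$F(S)(\xi_{p_1}\cdots\xi_{p_k})=w_S\,\xi_{p_1}\cdots\xi_{p_k},\tag{1}$$
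where the points $p_j$ are chosen outside the interior of the support, and
$$w_S=\begin{cases}1&\text{for a birth or a merge,}\\ \xi_p&\text{for a dot on the circle through }p,\\ \xi_l-\xi_r&\text{for a split.}\end{cases}$$
Here $l$ and $r$ lie on the new strands to the left and right of the arc. We take $p,l,r$ on the boundary of the support.

The choice of the $p_j$ could matter only for a split. It does not matter there either, since $(\xi_l-\xi_r)\xi_l=(\xi_l-\xi_r)\xi_r$.

**Lemma 1.** *$F$ is a linear functor on $\mathcal B$.*

*Proof.* The maps depend only on the circles involved and on the orientations, so they are invariant under chronological isotopy.

Relation (B3) is clear. Relation (B4) follows from $\partial_a1=0$, $\;\xi_a^2=0$ and $\partial_a\xi_a+\xi_a\partial_a=1$, where $\xi_a$ acts by left multiplication. The first half of (B2) is immediate from (1). The second half is the identity $\partial_l((\xi_l-\xi_r)\omega)=\omega$ for $\omega$ not involving $\xi_l$.

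For (B1), suppose first that $S$ is the death of $a$. Then $S'$ does not touch $a$. For $\omega,\omega'$ not involving $\xi_a$, we have
$$F(S')(\omega+\xi_a\omega')=F(S')\omega+(-1)^{|S'|}\xi_aF(S')\omega' ,$$
and neither $F(S')\omega$ nor $F(S')\omega'$ involves $\xi_a$. Hence $\partial_aF(S')=(-1)^{|S'|}F(S')\partial_a$.

Now suppose neither event is a death. Each composite has the form (1), with weight the product of the two weights, read in the top level. If each event has the same type in both orders, the two weights are unchanged, and they commute up to $(-1)^{|S||S'|}$.

A saddle changes type only if the other saddle joins the two circles containing its ends, or separates its ends. These are the cases $\times$ and $\Diamond$.

In case $\Diamond$, the second saddle merges the two circles made by the first. The total weight is $0$ in either order.

In case $\times$, the first saddle is a merge, so the total weight is $\xi_l-\xi_r$ for the second arc. The two initial circles cobound an annulus in $S^2\supset\mathbb A$. The arcs cut it into two discs, whose boundaries give the two final circles. If the arcs point to the same circle, each disc lies to the left of one arc and to the right of the other, so the two total weights are opposite. Otherwise they are equal. ∎

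## 4. Removing saddles

Call a morphism of $\mathcal B$ *plain* if it is a linear combination of cobordisms without saddles. Composites of plain morphisms are plain. Write $x_i$ for a dot on the $i$-th circle of $E_n$.

**Lemma 2.** *A plain morphism $f\colon E_m\to E_n$ is zero unless $m=n$. In that case it is a linear combination of the monomials $x_{i_1}\cdots x_{i_k}$ with $i_1<\dots<i_k$, and it is determined by $F(f)(1)$.*

*Proof.* Consider a cobordism $E_m\to E_n$ without saddles. It has no disc components, because its boundary circles are essential. So each component is either an annulus without critical points or a sphere with one birth and one death.

If there are spheres, the one born last encloses no other component. Shrink it horizontally, make its events consecutive by (B1), and replace it by a scalar using (B4). Repeat until only annuli remain. Then $m=n$, and by (A) the annuli can be made vertical. Sort the dots using (B1) and $x^2=0$.

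Finally, the elements $F(x_{i_1}\cdots x_{i_k})(1)=\xi_{i_1}\cdots\xi_{i_k}$ are linearly independent. ∎

Let $\mu\colon E_2\to O$ be the merge along a radial arc. The circle $O$ is trivial: it bounds an annulus with a radial slit. Let $\Delta\colon O\to E_2$ be $\mu$ turned upside down, oriented with the outer circle on the left. Thus $w_\Delta=\xi_1-\xi_2$. Define two odd morphisms of $\mathcal B$:
$$u=\Delta\eta\colon E_0\to E_2,\qquad c=\epsilon\mu\colon E_2\to E_0 .$$
Subscripts on these morphisms have the same meaning as in $\mathcal T$. Exchanging a dot with a saddle gives
$$\mu x_1=x\mu=\mu x_2,\qquad x_1\Delta=-\Delta x=x_2\Delta. \tag{2}$$
Cutting the neck at $O$ then gives
$$\mu=\eta\, c\,x_1+x\eta\, c,\qquad \Delta=u\,\epsilon x-x_1u\,\epsilon. \tag{3}$$

Call a saddle *essential* if it merges two essential circles or splits a circle into two essential circles.

**Lemma 3.** *Let $S$ be a cobordism whose only event is a saddle.*

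*(a) If the saddle is inessential, then $S$ is plain.*

*(b) If it is essential, then $S$ is a linear combination of morphisms $P'c_iP$ or $P'u_iP$ with $P,P'$ plain.*

*Proof.* Suppose $S$ is a merge along an arc $\gamma$. In the level just below the merge, let $\mathcal D$ be the set of trivial circles whose discs do not contain $\gamma$.

Any circle inside a member of $\mathcal D$ is again a member. We can therefore cut the necks of all members, innermost first. In each resulting term, the merge is immediately preceded by a sequence of births and dots that recreates $\mathcal D$. By (B1), up to sign, the merge can be lowered past every dot and past the birth of every member on which $\gamma$ does not end.

(a) Here $\gamma$ ends on a trivial circle. If that circle is not in $\mathcal D$, then the other end of $\gamma$ lies on a circle inside it, which is in $\mathcal D$. So $\gamma$ ends on a member of $\mathcal D$. Lower the merge until it meets the birth of such a member, and cancel the two by (B2). No saddle remains.

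(b) Here $\mathcal D$ contains all the trivial circles, and $\gamma$ ends on none of them. The merge descends to a level with only essential circles, where $\gamma$ joins two adjacent ones. An isotopy takes this level to some $E_n$, and rotating the circles unwinds $\gamma$ to a radial arc. So each term is $\pm P'\mu_iP$ with $P,P'$ plain. Now apply (3).

Up to signs, the relations are invariant under turning cobordisms upside down. The upside-down argument, with the second formula in (3), therefore treats splits. ∎

## 5. Proof of the theorem

### 5.1. The functor exists

We show that the morphisms $u,c,x$ of $\mathcal B$ satisfy (T1)–(T4). Relation (T3) follows from (2) and (B4).

For the others, we first claim that
$$c_1u_2,\qquad c_2u_1,\qquad \mu\Delta,\qquad \Delta\mu$$
are plain. Each has two saddles. By (B1) and Lemma 3(a), it suffices to make their supports disjoint and see that both saddles are inessential in the opposite order.

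- In $c_1u_2$ and $c_2u_1$, slide the arc of the merge around the annulus, away from the slit of the newborn circle $O$. In the opposite order, the first saddle merges the trivial circle $O$ with the essential circle. The second splits off the trivial circle that then dies.
- Each of $\mu\Delta$ and $\Delta\mu$ is a saddle followed by its upside-down copy. Perform the first saddle by pushing a finger along its arc and joining the fingertip to the opposite strand. Let the second saddle cut across the base of the finger. In the opposite order, the finger is split off as a trivial circle, and this circle is then merged.

This proves the claim. Now evaluate on $1$:
$$F(c_1u_2)(1)=\partial_O(\xi_O-\xi_3)=1,\qquad F(c_2u_1)(1)=\partial_O(\xi_1-\xi_O)=-1,$$
$$F(\mu\Delta)(1)=\xi_O-\xi_O=0,\qquad F(\Delta\mu)(1)=\xi_1-\xi_2 .$$
In the first line, $O$ is the circle that dies, and the essential circles are numbered as in the middle level $E_3$.

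Lemma 2 now gives (T1). It also gives (T2), because $cu=\epsilon(\mu\Delta)\eta$ and $cx_1u=\epsilon x(\mu\Delta)\eta$ are plain with value $0$. Finally it gives $\Delta\mu=x_1-x_2$. By (3) and (2),
$$x_1-x_2=\Delta\mu=\Delta\eta\,cx_1+\Delta x\eta\,c=ucx_1-x_1uc,$$
which is (T4).

We obtain a monoidal superfunctor $\mathcal I\colon\mathcal T\to\mathcal B$ that sends $n$ to $E_n$ and each generator to the morphism of the same name. It is injective on objects.

### 5.2. It is full

Apply Lemma 3 to every saddle of a cobordism $E_m\to E_n$. The result is a linear combination of composites
$$P_k\,t_k\,P_{k-1}\cdots P_1\,t_1\,P_0 ,$$
where each $t_j$ is some $u_i$ or $c_i$ and each $P_j$ is plain. The source and target of each $P_j$ are among the objects $E_0,E_1,\dots$. By Lemma 2, each $P_j$ is a polynomial in the dots. Thus every factor lies in the image of $\mathcal I$.

### 5.3. It is faithful

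A generic planar isotopy of a dotted diagram consists of height exchanges, zigzag moves and slides of dots over extrema. By the interchange law, (T1) and (T3), it changes a morphism of $\mathcal T$ at most by a sign.

**Reduction to $\operatorname{Hom}(0,n)$.** Let $U\colon0\to2m$ consist of $m$ nested cups. For homogeneous $f\colon m\to n$, put $\hat f=(f\otimes1_m)U$. Bending the last $m$ strands back down recovers $\pm f$ from $\hat f$. Since $\mathcal I$ is monoidal, $\mathcal I(f)=0$ implies $\mathcal I(\hat f)=0$. As $\mathcal I$ preserves parity, it suffices to prove injectivity on each $\operatorname{Hom}(0,n)$.

**A spanning set.** Rewrite (T4) as
$$x_{i+1}=x_i+x_iu_ic_i-u_ic_ix_i .$$
By induction on $i$, every morphism is a linear combination of words in cups, caps and $x_1$. In the diagram of such a word, every dot borders the leftmost region. Planar isotopy preserves this property.

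A diagram with a closed loop, or with two dots on one arc, is zero by (T2) and (T3). Hence $\operatorname{Hom}(0,n)$ is spanned by the *standard matchings*. These are the crossingless matchings of $1,\dots,n$ with at most one dot on each arc and with no dotted arc nested inside another arc. For each one, fix a representing word $D$ consisting of cups followed by dots.

**Independence.** By (1), a cup with ends $i<j$ multiplies by $\xi_i-\xi_j$. A dot on that cup turns this factor into $\pm\xi_i\xi_j$. Therefore
$$F(\mathcal I(D))(1)=\pm\prod_{\substack{i<j\\ \text{undotted arc}}}(\xi_i-\xi_j)\prod_{\substack{i<j\\ \text{dotted arc}}}\xi_i\xi_j. \tag{4}$$
This has a unique monomial of least index sum, which we call its leading monomial. Its coefficient is $\pm1$, and the indices it omits are exactly the right ends of the undotted arcs.

These right ends determine $D$. An undotted arc encloses only undotted arcs. So, reading from left to right, each such right end must be joined to the nearest unmatched point on its left. The remaining points belong to dotted arcs. These are not nested, so the remaining points are paired consecutively.

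Thus the elements (4) have distinct leading monomials. In a nontrivial linear combination of them, a leading monomial of least index sum cannot cancel. So they are linearly independent.

The linear map $f\mapsto F(\mathcal I(f))(1)$ therefore takes a spanning family of $\operatorname{Hom}(0,n)$ to an independent family. Hence it is injective, and $\mathcal I$ is faithful.

### 5.4. The equivalence

By base change, $\mathcal I$ is defined and fully faithful over $\Bbbk$. It extends entrywise to a fully faithful monoidal superfunctor between the additive closures of the supergraded extensions.

Let $a$ be an innermost trivial circle of an object $C$, and put $C'=C\setminus a$. By (B4), the even morphisms
$$\begin{pmatrix}\epsilon x\\ \epsilon\end{pmatrix}\colon C\to C'\oplus\Pi C',\qquad \begin{pmatrix}\eta& x\eta\end{pmatrix}\colon C'\oplus\Pi C'\to C$$
are mutually inverse. By induction and (A), every object of $\mathcal B$ is evenly isomorphic to a sum of parity shifts of some $E_n$. So every object $Y$ of the extended category admits an even isomorphism $\theta_Y\colon\mathcal I(KY)\to Y$ for some object $KY$.

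The usual construction of a monoidal quasi-inverse now applies. For $f\colon Y\to Y'$, define $K(f)$ by $\mathcal I(K(f))=\theta_{Y'}^{-1}f\theta_Y$, and transport the monoidal constraints along the $\theta_Y$. No signs arise, because the $\theta_Y$ are even. The coherence identities hold because $\mathcal I$ is faithful. Thus the extension of $\mathcal I$ is an equivalence of monoidal supercategories. ∎
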